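# Lifting fractional Sobolev paths on Wasserstein spaces without compatibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a path $(\mu_t)$ of regularity $W^{\alpha,p}$ in the $p$-Wasserstein space over $\mathcal X$ is the family of marginals of a process of finite $W^{\alpha,p}$-energy. Abedi constructed such a process for $1/p<\alpha<1$ on locally compact length spaces, provided the measures $\mu_t$ are compatible. We extend this to all complete separable metric spaces and all exponents, and we determine when compatibility can be dropped. If $\alpha p<1$, it can always be dropped, at the cost of a factor in the energy whose order we find. If $\mathcal X$ is a length space, it can be dropped for $\alpha p=1$ exactly when $\mathcal X$ is an interval, and for $\alpha p>1$ exactly when $\mathcal X$ is a real tree whose branch points are porous along geodesics. In any space, a path with $\alpha p>1$ still has a càdlàg lift of finite $q$-variation for every $q>1/\alpha$. This fails for $q=1/\alpha$ in the plane.

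## 1. Introduction and main results

### 1.1. Problem formulation and main results

Throughout, $(\mathcal X,d)$ is a complete separable metric space, $I=[0,1]$, $1\le p<\infty$ and $0<\alpha<1$. For a measurable map $f$ from an interval $J$ to a metric space, put
$$|f|_{W;J}^p:=\iint_{J^2}\frac{d(f_s,f_t)^p}{|t-s|^{1+\alpha p}}\,ds\,dt,\qquad |f|_W:=|f|_{W;I}.$$
The space $W^{\alpha,p}$ consists of the maps for which this is finite. On $P_p(\mathcal X)$ we use the Wasserstein distance $W_p$.

A *lift* of $\mu\in W^{\alpha,p}(I;P_p(\mathcal X))$ is a jointly measurable process $(Z_t)_{t\in I}$ in $\mathcal X$ such that $Z_t$ has law $\mu_t$ for almost every $t$. Its *energy* is $\mathbb E|Z|_W^p$.

**Problem.** Decide whether
$$\mathcal E(\mu):=\inf\{\mathbb E|Z|_W^p:\ Z\text{ is a lift of }\mu\}$$
is finite, and compare it with $|\mu|_W^p$.

By Tonelli's theorem, $|\mu|_W^p\le\mathcal E(\mu)$. When $\alpha p>1$, we take $\mu$ continuous. A lift of finite energy then has a version with continuous paths and the correct law at every time, so this is the variational problem of Abedi [1].

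A family of measures is *compatible* if each finite subfamily has a coupling in which all pairs are optimally coupled. The closest earlier results are the following.

- Absolutely continuous paths need no extra hypothesis. Lisini [7] lifted $W^{1,p}$-paths, $p>1$, with no loss of energy. Abedi–Li–Schultz [2, 3] did the same for BV-paths and $p=1$.
- Let $1/p<\alpha<1$. Abedi proved that a finite $\mathcal E(\mu)$ is attained if closed balls are compact [1, Theorem 1.3]. On locally compact length spaces, he proved that $\mathcal E(\mu)=|\mu|_W^p$ exactly for compatible paths [1, Proposition 1.4 and Theorem 1.6]. He also found a path on a cylinder with $\mathcal E(\mu)=\infty$ [1, Example 4.5].
- Li–Anantharam [6] studied couplings that are pairwise optimal up to a constant factor. They showed that no such coupling of all measures exists on $\mathbb R^n$, $n\ge2$, for the cost $|x-y|^p$ with $p\ge1$.

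Our first result removes the restrictions on the space and the exponents from the two existence theorems of [1].

**Theorem 1.1 (Minimizing and realizing lifts).** *Let $\mu\in W^{\alpha,p}(I;P_p(\mathcal X))$.*

1. *If $\mathcal E(\mu)<\infty$, the infimum is attained.*
2. *We have $\mathcal E(\mu)=|\mu|_W^p$ if and only if $(\mu_t)$ is compatible after a null set of times is discarded. If $\mu$ is continuous, no time needs to be discarded.*

*For compatible $\mu$ and $\alpha p>1$, there is a lift with continuous paths such that $(Z_s,Z_t)$ is optimal for all $s,t$.*

The main question is what happens without compatibility. Let $\mathsf C=\mathsf C(\mathcal X,\alpha,p)\in[0,\infty]$ be the least constant such that
$$\mathcal E(\mu)\le \mathsf C\,|\mu|_W^p\qquad\text{for all }\mu\in W^{\alpha,p}(I;P_p(\mathcal X)).$$

**Theorem 1.2 (Superposition for $\alpha p<1$).** *If $\alpha p<1$, then*
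$$\mathsf C\le C_p\,\frac{1-\alpha}{1-\alpha p},$$
*where $C_p$ depends only on $p$. If $\mathcal X$ is a length space not isometric to an interval, the reverse inequality holds with a constant $c(\mathcal X,p)>0$ in place of $C_p$.*

For the remaining range we need a geometric notion. A *branch point* of a real tree is a point whose removal leaves at least three components.

**Definition 1.3.** A real tree is *$\Lambda$-porous* if every segment $[x,y]$, $x\ne y$, contains an open subsegment of length $d(x,y)/\Lambda$ without branch points. It is *porous* if this holds for some $\Lambda\ge 1$.

Finite trees are porous. A comb with teeth at the points $2^{-k}$ is porous, but a comb with teeth at the points $1/k$ is not.

**Theorem 1.4 (Classification for $\alpha p\ge1$).** *Let $\mathcal X$ be a length space and $\alpha p\ge1$. The following are equivalent.*

1. *Every $\mu\in W^{\alpha,p}(I;P_p(\mathcal X))$ has a lift of finite energy.*
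2. *$\mathsf C<\infty$.*
3. *Either $\alpha p=1$ and $\mathcal X$ is isometric to an interval of $\mathbb R$, or $\alpha p>1$ and $\mathcal X$ is a porous real tree.*

*For $\alpha p>1$ and a $\Lambda$-porous tree, $\mathsf C\le C(\alpha,p)\Lambda^p$.*

This settles the question on length spaces for all exponents:

| Range | Length spaces on which every path has a lift of finite energy |
|---|---|
| $0<\alpha<1/p$ | all |
| $\alpha=1/p<1$ | intervals |
| $1/p<\alpha<1$ | porous real trees |
| $\alpha=1<p$ | all, by [7] |

In particular, the answer is negative on $\mathbb R^n$, $n\ge2$, when $1/p\le\alpha<1$. The last theorem shows what remains true once jumps are allowed.

**Theorem 1.5 (Càdlàg lifts).** *Let $\alpha p>1$.*

1. *Every $\mu\in W^{\alpha,p}(I;P_p(\mathcal X))$ has a càdlàg lift, with law $\mu_t$ at every time $t$, such that*
$$\mathbb E|Z|_{q\text{-var}}^p\le C(\alpha,p,q)\,|\mu|_W^p\qquad\text{for all }q>1/\alpha.$$
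2. *Some path in $P_p(\mathbb R^2)$ is Hölder continuous with every exponent below $1$ and has no lift with continuous paths.*
3. *For some $\mu\in W^{\alpha,p}(I;P_p(\mathbb R^2))$, every càdlàg lift has infinite $1/\alpha$-variation almost surely.*

We do not classify the spaces that are not length spaces when $\alpha p\ge1$, and we do not claim that the power $\Lambda^p$ is optimal.

Several ideas come from the lifting of Sobolev maps to covering spaces. Dyadic lifting for $\alpha p<1$, and the absence of jumps for $\alpha p\ge1$, are due to Bourgain–Brezis–Mironescu [4]. Averaging over shifted grids gives sharp constants for circle-valued maps in [4] and in Mironescu–Molnar [9]. Our estimate on trees uses a $p$-variation analogue of the reverse oscillation inequality of Mironescu–Van Schaftingen [10], who also found an obstruction at $\alpha p=1$. The use of rotating particles is taken from [1].

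### 1.2. Motivating example

Rotate $N$ equally spaced particles around a circle. Their empirical measure stays within distance $O(1/N)$ of its starting value, while every particle travels around the circle [1, Example 4.4]. A lift that may jump can undo this drift, and jumps have finite energy exactly when $\alpha p<1$.

A tree has no circles, but two particles can pass each other at a branch point. Many closely spaced branch points therefore allow the same drift. Porosity excludes this, because it provides long stretches on which the order of the particles can be preserved.

### 1.3. Organization of the paper

Section 2 collects the tools. Section 3 constructs the lifts, and Section 4 proves the negative statements.

## 2. Preliminaries

### 2.1. Fractional Sobolev paths

For a continuous path $f$ in a metric space, set
$$\Delta_m(f)^p:=\sum_{k=0}^{2^m-1}d(f_{k2^{-m}},f_{(k+1)2^{-m}})^p,\qquad |f|_b^p:=\sum_{m\ge0}2^{m(\alpha p-1)}\Delta_m(f)^p .$$
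We use two known facts for $\alpha p>1$, with constants depending only on $(\alpha,p)$.

- The seminorms $|\cdot|_b$ and $|\cdot|_W$ are equivalent on continuous paths [8, Theorem 2.2].
- A $W^{\alpha,p}$-map into a complete metric space has a continuous representative, and by the Garsia–Rodemich–Rumsey inequality [5, Appendix A],
$$d(f_s,f_t)^p\le C|t-s|^{\alpha p-1}|f|_{W;[s,t]}^p. \tag{2.1}$$

An affine change of time that shrinks an interval by a factor $\rho$ multiplies $|f|_W^p$ by $\rho^{\alpha p-1}$.

**Lemma 2.1.** *Let $f:I\to\mathbb R$ be continuous. With $J$ running over the dyadic intervals of length $2^{-n}$,*
$$\Big(\sum_J|f|_{p\text{-var};J}^p\Big)^{1/p}\le2\sum_{m\ge n}\Delta_m(f).$$

**Proof.** By continuity, it suffices to partition each $J$ at dyadic points. Every piece is a union of non-overlapping dyadic intervals, with at most two of each length $2^{-m}$, $m\ge n$. The intervals of length $2^{-m}$ contribute at most $2\Delta_m(f)$ to the $\ell^p$-norm of the increments. Apply Minkowski's inequality. ∎

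**Lemma 2.2 (Cost of a jump).** *For measurable $A\subset I$ and an integer $k_0\ge0$,*
$$\iint_{I^2\cap\{|t-s|\le2^{-k_0}\}}\frac{|1_A(s)-1_A(t)|}{|t-s|^{1+\alpha p}}\,ds\,dt\ \ge\ |A|\,|I\setminus A|\sum_{k\ge k_0}2^{k(\alpha p-1)}.$$

**Proof.** Let $g(h)=\int_0^{1-h}|1_A(t+h)-1_A(t)|\,dt$. Then $\int_0^1g=|A||I\setminus A|$ and $g(nh)\le ng(h)$. Hence $\int_0^{2^{-k}}g\ge4^{-k}\int_0^1g$. Since $\sum_{k:\,2^{-k}\ge h}2^{k(1+\alpha p)}\le2h^{-1-\alpha p}$, the left side of the claim is
$$2\int_0^{2^{-k_0}}\frac{g(h)}{h^{1+\alpha p}}\,dh\ge\sum_{k\ge k_0}2^{k(1+\alpha p)}\int_0^{2^{-k}}g.$$
Combining the two bounds gives the result. ∎

### 2.2. Compactness of lifts

**Lemma 2.3.** *Let $Z^n$ be jointly measurable processes of bounded energy such that $\mathrm{Law}(Z^n_t)\to\mu_t$ narrowly for a.e. $t$. Then $\mu$ has a lift with $\mathbb E|Z|_W^p\le\liminf_n\mathbb E|Z^n|_W^p$.*

**Proof.** Enumerate as $(\iota_k)$ the functions $\min\{d(\cdot,x),m\}$, where $m\in\mathbb N$ and $x$ runs over a countable dense set. Then $d(x,y)=\sup_k|\iota_k(x)-\iota_k(y)|$. The map $\iota=(\iota_k)$ is a continuous injection into a compact cube $Q=\prod_k[0,m_k]$. By the Lusin–Souslin theorem, its image and its inverse are Borel.

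On the Polish space $F=\prod_kL^1(I;[0,m_k])$, define
$$\Psi(f)=\iint_{I^2}\frac{\sup_k|f_k(s)-f_k(t)|^p}{|t-s|^{1+\alpha p}}\,ds\,dt.$$
This functional is lower semicontinuous by Fatou's lemma. Its sublevels are compact, because $W^{\alpha,p}(I)$ embeds compactly in $L^1(I)$. So a subsequence of the laws of $\iota\circ Z^n$ converges to some $\pi\in P(F)$ with $\int\Psi\,d\pi\le\liminf_n\mathbb E|Z^n|_W^p$.

Limits superior of local averages give a jointly Borel evaluation $(t,f)\mapsto f(t)$. For $\phi\in C(I\times Q)$, the map $f\mapsto\int_I\phi(t,f(t))\,dt$ is bounded and continuous. Passing to the limit, we see that $(t,f(t))$ has law $dt\otimes\iota_\#\mu_t$ under $dt\otimes\pi$. Therefore $Z_t:=\iota^{-1}(f(t))$ is defined almost everywhere. It is a lift on $(F,\pi)$, and $|Z|_W^p=\Psi(f)$. ∎

### 2.3. Length spaces and real trees

A *real tree* is a uniquely geodesic space in which the union of two segments meeting only at a common endpoint is a segment. Removing an interior point of a segment disconnects its endpoints. A real tree without branch points is isometric to an interval.

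**Lemma 2.4.** *A length space is a real tree or contains a Jordan curve of finite length.*

**Proof.** Every rectifiable path between distinct points contains an arc with the same endpoints and no greater length. If two different rectifiable arcs share their endpoints, their union contains a Jordan curve of finite length. Otherwise, the rectifiable arc from $x$ to $y$ is unique, so its length is $d(x,y)$. All rectifiable arcs are then segments, and the space is a real tree. ∎

## 3. Main results

### 3.1. Minimizing and realizing lifts

**Proof of Theorem 1.1.** Part 1 is Lemma 2.3 applied to a minimizing sequence. For part 2 we use the following observation.

**Claim.** *If a sequence $(\nu_i)\subset P_p(\mathcal X)$ is compatible, there is a jointly measurable family $(Y_\nu)$, indexed by the closure of $\{\nu_i\}$, with $Y_\nu\sim\nu$ and all pairs optimally coupled.*

Let $K_n$ be the set of measures on $\mathcal X^{\mathbb N}$ with marginals $(\nu_i)$ whose first $n$ coordinates are pairwise optimally coupled. These sets are nonempty and decreasing. They are compact by Prokhorov's theorem and lower semicontinuity of the cost. A measure in $\bigcap_nK_n$ gives random variables with $\|d(Y_i,Y_j)\|_{L^p}=W_p(\nu_i,\nu_j)$.

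For $\nu$ in the closure, let $i_n(\nu)$ be the first index with $W_p(\nu_{i_n(\nu)},\nu)<2^{-n}$. Then $Y_{i_n(\nu)}$ converges almost surely and in $L^p$. The limits $Y_\nu$ have the required properties.

If $(\mu_t)$ is compatible, apply the claim to a dense sequence in this family and set $Z_t=Y_{\mu_t}$. All pairs are optimal, so $\mathbb E|Z|_W^p=|\mu|_W^p$. If $\alpha p>1$, the continuous representative of $Z$ agrees with $Z_t$ almost surely for a.e. $t$. Both processes are continuous in probability, so this holds for every $t$.

Conversely, suppose $\mathcal E(\mu)=|\mu|_W^p$ and let $Z$ be a minimizer. Then $(Z_s,Z_t)$ is optimal for a.e. $(s,t)$. Choose independent uniform times $t_1,t_2,\dots$. Almost surely, all pairs $(Z_{t_i},Z_{t_j})$ are optimal, and $(\mu_{t_i})$ is dense in the support of the image of Lebesgue measure under $\mu$. By the claim, this support is compatible. It contains $\mu_t$ for a.e. $t$, and for all $t$ if $\mu$ is continuous. ∎

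### 3.2. A superposition principle for $\alpha p<1$

**Proof of the upper bound in Theorem 1.2.**

**Step 0 (Modulus of continuity).** Extend $\mu$ to an even $2$-periodic path on $\mathbb R$, and put
$$\varphi(r)^p=\frac12\int_0^2W_p^p(\mu_t,\mu_{t+r})\,dt,\qquad\omega(h)=\sup_{|r|\le h}\varphi(r).$$
Both functions are subadditive. Averaging $\varphi(r)\le\varphi(u)+\varphi(|r-u|)$ over $u\in[0,h]$ gives $\omega(h)\le\frac3h\int_0^h\varphi$. By Jensen's inequality and Tonelli's theorem,
$$M:=\int_0^4\frac{\omega(h)^p}{h^{1+\alpha p}}\,dh\le3^p\int_0^4\frac{\varphi(r)^p}{r^{1+\alpha p}}\,dr\le18\cdot3^p\,|\mu|_W^p. \tag{3.1}$$
The last step uses that the folding map $[0,6]\to I$ is $1$-Lipschitz and is an isometry on each of its six pieces. In particular, $\omega(0+)=0$. We may assume that $\omega>0$ on $(0,\infty)$, since otherwise $\mu$ is a.e. constant.

**Step 1 (Gluing along a tree of times).** Take scales $4=\ell_0>\ell_1>\cdots$ with integer ratios $\ell_{j-1}/\ell_j$. For $t\in[0,4)$, let $\tau_j(t)=\ell_j\lfloor t/\ell_j\rfloor$, and let $G_j$ be the range of $\tau_j$. Give each $u\in G_j\setminus G_{j-1}$ a parent $u'$ by one of two rules:
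$$\text{(star)}\quad u'=\tau_{j-1}(u),\qquad\qquad\text{(chain)}\quad u'=u-\ell_j.$$
Either rule makes $\bigcup_jG_j$ a tree rooted at $0$, in which $\tau_j(t)$ equals or descends from $\tau_{j-1}(t)$. Let $P(t)$ be the set of non-root vertices on the paths from $0$ to the points $\tau_j(t)$. We claim that
$$\mathcal E(\mu)\le\iint_{[0,4)^2}\frac{D(s,t)^p}{|t-s|^{1+\alpha p}}\,ds\,dt,\qquad D(s,t):=\sum_{u\in P(s)\triangle P(t)}\varphi(u-u'). \tag{3.2}$$

Assume that the right side is finite. The set $P(s)\cap P(t)$ is finite for $s\ne t$, so $\sum_{u\in P(t)}\varphi(u-u')<\infty$ for a.e. $t$.

Fix a shift $\theta\in[-2,0]$. The gluing lemma and Kolmogorov's extension theorem give random variables $Y_u\sim\mu_{\theta+u}$ with every pair $(Y_u,Y_{u'})$ optimal. The cost $w_u(\theta)=W_p(\mu_{\theta+u},\mu_{\theta+u'})$ has norm $\varphi(u-u')$ in $L^p(d\theta/2)$. Hence, for a.e. $(\theta,t)$, we have $\sum_{u\in P(t)}w_u(\theta)<\infty$, and $Y_{\tau_j(t)}$ converges almost surely and in $L^p$ to a limit $Z_{\theta+t}$.

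This limit has law $\mu_{\theta+t}$ for a.e. $(\theta,t)$, because $W_p(\mu_{\theta+\tau_j(t)},\mu_{\theta+t})$ has norm at most $\omega(\ell_j)\to0$ in $L^p(d\theta/2)$. As $I\subset\theta+[0,4)$, we obtain a lift for a.e. $\theta$. It satisfies
$$\|d(Z_{\theta+s},Z_{\theta+t})\|_{L^p}\le\sum_{u\in P(s)\triangle P(t)}w_u(\theta).$$
For each such $\theta$, this bounds $\mathcal E(\mu)$ by an expression in the measurable functions $w_u$. Averaging that expression over $\theta$ and using Minkowski's inequality gives (3.2).

**Step 2 (The star rule).** Let $\ell_j$ be the largest number of the form $2^{-k}\ell_{j-1}$, $k\ge1$, with $\omega(\ell_j)\le\omega(\ell_{j-1})/2$.

Let $h$ be the length of the smallest half-open dyadic subinterval of $[0,4)$ containing $s\ne t$. Choose $n$ with $\ell_{n+1}<h\le\ell_n$. Then $\tau_n(s)=\tau_n(t)$ and $\omega(h)>\omega(\ell_n)/2$, so
$$D(s,t)\le2\sum_{j\ge n}\omega(\ell_j)\le4\,\omega(\ell_n)\le8\,\omega(h).$$
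There are $4/h$ dyadic intervals of length $h$. For each, the integral of $|t-s|^{-1-\alpha p}$ over the pairs lying in different halves is at most $2h^{1-\alpha p}/(1-\alpha p)$. Therefore
$$\mathcal E(\mu)\le\frac{8^{p+1}}{1-\alpha p}\sum_{h=4,2,1,\frac12,\dots}\frac{\omega(h)^p}{h^{\alpha p}}\le\frac{C_p\,M}{1-\alpha p},$$
where we used $\omega(h)\le2\omega(r)$ for $r\in[h/2,h]$. By (3.1), this proves the bound if $p>1$, or if $p=1$ and $\alpha\le1/2$.

**Step 3 (The chain rule).** Let $p=1$ and $\alpha>1/2$. Choose an integer $b$ with $2\le b^{1-\alpha}\le4$, and put $\ell_j=4b^{-j}$.

For $u\in G_j\setminus G_{j-1}$, we have $u\in P(t)$ exactly when $t\in J_u:=[u,\tau_{j-1}(u)+\ell_{j-1})$. Moreover,
$$\iint_{\mathbb R^2}\frac{|1_{J_u}(s)-1_{J_u}(t)|}{|t-s|^{1+\alpha}}\,ds\,dt=\frac{4|J_u|^{1-\alpha}}{\alpha(1-\alpha)}\le\frac{16\,\ell_j^{1-\alpha}}{\alpha(1-\alpha)}.$$
Since $G_j$ has $4/\ell_j$ points, (3.2) gives
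$$\mathcal E(\mu)\le\frac{64}{\alpha(1-\alpha)}\sum_{j\ge1}\omega(\ell_j)\ell_j^{-\alpha}.$$
Subadditivity gives $\omega(h)\ge h\,\omega(\ell_j)/(2\ell_j)$ for $h\le\ell_j$, and so
$$\int_{\ell_{j+1}}^{\ell_j}\frac{\omega(h)}{h^{1+\alpha}}\,dh\ge\frac{\omega(\ell_j)\ell_j^{-\alpha}}{4(1-\alpha)}.$$
Hence $\mathcal E(\mu)\le512M$. ∎

### 3.3. A superposition principle on porous trees

**Proof of $3\Rightarrow2\Rightarrow1$ in Theorem 1.4.** The implication $2\Rightarrow1$ is immediate. On an interval, the quantile coupling makes every family compatible, so Theorem 1.1 applies. Now let $\alpha p>1$ and let $\mathcal X$ be a $\Lambda$-porous tree.

**Step 1 (Finitely many particles).** Fix $n\geq 1$. Approximate the measures $\mu_{k2^{-n}}$, $0\le k\le2^n$, by empirical measures of $N$ points, with the same $N$ for all $k$. Consecutive empirical measures have an optimal plan given by a permutation. Moving the points at constant speed along segments gives paths $c^1,\dots,c^N$. Put $\nu_t=\frac1N\sum_i\delta_{c^i_t}$.

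We take the errors below $1/n$, and so small that
$$\sum_{m\le n}2^{m(\alpha p-1)}\Delta_m(\nu)^p\le|\mu|_b^p+1/n.$$
For $m>n$, we have $\Delta_m(\nu)^p\le2^{-(m-n)(p-1)}\Delta_n(\nu)^p$. Thus
$$|\nu|_b^p\le\frac{|\mu|_b^p+1/n}{1-2^{-p(1-\alpha)}}.$$
Also $\nu_t\to\mu_t$ uniformly as $n\to\infty$. By Lemma 2.3 and the equivalence of $|\cdot|_b$ and $|\cdot|_W$, it suffices to find continuous paths $g^1,\dots,g^N$ with empirical measure $\nu_t$ such that
$$\frac1N\sum_i|g^i|_b^p\le C(\alpha,p)\Lambda^p|\nu|_b^p. \tag{3.3}$$

**Step 2 (Ranks along edges).** The paths $c^i$ lie in a finite subtree $S$, which we may assume is not a point. Its *vertices* are its leaves and branch points, and its *edges* are the open segments between adjacent vertices. Identify the closure of each edge $e$ with a real interval, and let $r_e:S\to\bar e$ be the nearest-point projection. Then
$$\sum_e|r_e(x)-r_e(y)|^p\le\Big(\sum_e|r_e(x)-r_e(y)|\Big)^p=d(x,y)^p.$$

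Let $Q_{e,1}(t)\le\dots\le Q_{e,N}(t)$ be the numbers $r_e(c^i_t)$ in increasing order. These are continuous functions of $t$. The monotone matching is optimal on the line, so comparing it with an optimal matching of $\nu_s$ and $\nu_t$ gives
$$\sum_{e,k}|Q_{e,k}(s)-Q_{e,k}(t)|^p\le N\,W_p^p(\nu_s,\nu_t). \tag{3.4}$$

**Step 3 (Relabelling).** Divide $I$ into finitely many intervals, in the interior of which each $c^i$ stays in one edge or at one vertex. On each of them, $\nu$ is represented by $N$ strands. These are the functions $Q_{e,k}$ that take values in the open edge $e$, together with constant strands at vertices.

At a division time $t$, exactly $N\nu_t(\{x\})$ strands arrive at a point $x$, and as many leave it. If $x$ lies in an edge $e$, both families consist of the $Q_{e,k}$ with $Q_{e,k}(t)=x$, and we join strands with the same $k$. If $x$ is a vertex, we join them arbitrarily.

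This gives continuous paths $g^i$ with empirical measure $\nu_t$. While $g^i$ stays in an edge $e$, it follows a single function $Q_{e,k}$. No label $(e,k)$ is used by two paths at the same time.

**Step 4 (Use of porosity).** Fix $J=[s,t]$ and an index $i$ with $g^i_s\ne g^i_t$. The segment $[g^i_s,g^i_t]$ contains an open subsegment $(x,y)$ of length $d(g^i_s,g^i_t)/\Lambda$ without branch points. This subsegment lies in an edge $e$.

Since $S$ is a tree, $g^i$ has to cross it. So there is $[s_i,t_i]\subset J$ such that $g^i$ goes from $x$ at time $s_i$ to $y$ at time $t_i$, and stays in $(x,y)$ in between. During this crossing it has a single label $(e,k)$, and
$$d(g^i_s,g^i_t)=\Lambda\,|Q_{e,k}(t_i)-Q_{e,k}(s_i)|.$$
Crossings by different paths with the same label take place on non-overlapping time intervals. Hence
$$\sum_id(g^i_s,g^i_t)^p\le\Lambda^p\sum_{e,k}|Q_{e,k}|_{p\text{-var};J}^p.$$

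Sum over the dyadic intervals $J$ of length $2^{-l}$. Lemma 2.1, Minkowski's inequality and (3.4) give
$$\Big(\frac1N\sum_i\Delta_l(g^i)^p\Big)^{1/p}\le2\Lambda\sum_{m\ge l}\Delta_m(\nu).$$
Multiply by $2^{l\kappa}$, where $\kappa=\alpha-1/p>0$, and take the $\ell^p$-norm in $l$. Young's convolution inequality yields (3.3) with $C(\alpha,p)=2^p(1-2^{-\kappa})^{-p}$. ∎

### 3.4. Càdlàg lifts

**Proof of Theorem 1.5, part 1.** We may assume $1/\alpha<q\le p$, since the $q$-variation decreases in $q$. Give a point $u=(2k+1)2^{-n}\in(0,1)$ the level $n$ and the parent $u'=u-2^{-n}$. Glue optimal couplings along this tree to get $Y_u\sim\mu_u$. Let $\xi_n$ be the $\ell^q$-norm of the distances $d(Y_u,Y_{u'})$ over the points of level $n$. By Hölder's inequality,
$$\mathbb E\,\xi_n^p\le2^{n(p/q-1)}\Delta_n(\mu)^p\le2^{-np(\alpha-1/q)}|\mu|_b^p.$$
Thus $\|\sum_n\xi_n\|_{L^p}\le C|\mu|_W$.

Consecutive step functions $t\mapsto Y_{2^{-n}\lfloor2^nt\rfloor}$ differ by at most $\xi_n$. They therefore converge uniformly on $[0,1)$, almost surely, to a càdlàg process $Z$ that does not depend on $q$. Let $Z_1$ be its left limit at $1$. By continuity of $\mu$, $Z_t$ has law $\mu_t$ for all $t$.

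For $u$ of level $n$, put $J_u=[u,u+2^{-n})$. Then for $s,t<1$,
$$d(Z_s,Z_t)\le\sum_ud(Y_u,Y_{u'})\,|1_{J_u}(s)-1_{J_u}(t)|.$$
In any partition, each increment involves at most two points of level $n$, and each such point enters at most two increments. Hence $|Z|_{q\text{-var}}\le2\sum_n\xi_n$. ∎

## 4. Counterexamples

### 4.1. Moving particles around a cycle

A *carousel* consists of $N\ge2$ paths $c^i:I\to\mathcal X$ such that:

- each $c^i$ is $L$-Lipschitz;
- $c^i_t\ne c^j_t$ for all $t$ and all $i\ne j$;
- $c^i_1=c^{\sigma(i)}_0$ for some $N$-cycle $\sigma$.

Its *diameter* $D$ is that of the set $\{c^i_0\}_i$.

**Lemma 4.1.** *Let $\mathcal X$ be a length space.*

1. *If $\mathcal X$ is not isometric to an interval, there are a carousel with $N=2$ and a point $o$ that $c^2$ never visits.*
2. *If $\mathcal X$ is not a porous tree, there are a constant $C_0$ and carousels with arbitrarily large $N$ and $L\le C_0D/N$.*

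**Proof.** If $\mathcal X$ contains a Jordan curve of finite length, place $N$ points on it, equally spaced in arc length, and move each to the next. This proves both parts, with $o=c^1_{1/2}$ in part 1. By Lemma 2.4, we may now assume that $\mathcal X$ is a real tree.

Suppose $(x,y)$ contains a branch point, and let $z$ lie on a side branch there. Particles at $x$ and $y$ can be exchanged in three moves: the first goes to $z$, the second goes to $x$, and the first goes to $y$. They never meet. Taking $o=z$ proves part 1.

If the tree is not porous, then for every $N\ge2$ there is a segment, of some length $D$, in which every open subsegment of length $D/(N-1)$ contains a branch point. Place equally spaced points $x_1,\dots,x_N$ from one end of it to the other.

Exchange the particles at $x_i$ and $x_{i+1}$ for all odd $i$ simultaneously, and then for all even $i$. Use side branches of length at most $D/(N-1)$. Simultaneous exchanges take place in disjoint tripods. There are six moves, each of length at most $2D/(N-1)$, so we can take $L=12D/(N-1)$. A product of all the adjacent transpositions, each taken once, is an $N$-cycle. ∎

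Run a carousel $m$ times during $[0,\delta]$, and let the particles rest at all other times. Call the resulting continuous paths $g^1,\dots,g^N$, and their empirical measure $\hat\nu_t$. It equals $\nu_*=\frac1N\sum_i\delta_{c^i_0}$ outside $(0,\delta)$ and after every round. Hence $W_p(\hat\nu_s,\hat\nu_t)\le L\min\{m|t-s|/\delta,2\}$, and integration gives
$$|\hat\nu|_{W;\mathbb R}^p\le C\,L^pm^{\alpha p}\delta^{1-\alpha p}. \tag{4.1}$$
Here $C=C(\alpha,p)$ is bounded for $\alpha$ in compact subsets of $(0,1)$.

**Lemma 4.2 (Lifts follow isolated atoms).** *Let $\alpha p\ge1$, and let $g$ be a continuous path on a compact interval $J$. Suppose there are $r,w>0$ with $\mu_t(\{g_t\})=\mu_t(B(g_t,r))=w$ for all $t\in J$. Then every lift of finite energy satisfies $\mathbb P(Z=g\text{ a.e. on }J)=w$.*

**Proof.** Let $A=\{t\in J:Z_t=g_t\}$. Almost surely, $d(Z_t,g_t)\ge r$ for a.e. $t\in J\setminus A$. By uniform continuity of $g$, we get $d(Z_s,Z_t)\ge\frac r2|1_A(s)-1_A(t)|$ for a.e. sufficiently close $s,t$. The series in Lemma 2.2 diverges, so $|A|\in\{0,|J|\}$ almost surely. Finally, $\mathbb E|A|=w|J|$. ∎

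### 4.2. Paths without a lift of finite energy

**Proof of $1\Rightarrow3$ in Theorem 1.4.** Assume that condition 3 fails. If $\alpha p=1$, take $o$ from Lemma 4.1(1). If $\alpha p>1$, take any $o\in\mathcal X$.

**Claim.** *For every $K$ there is a path $\nu:\mathbb R\to P_p(\mathcal X)$, equal to $\delta_o$ outside $(-2,2)$, with the following properties. The number $B:=1+|\nu|_{W;\mathbb R}^p$ is finite. For every $w\in(0,1]$, every lift of $(1-w)\delta_o+w\nu$ has energy at least $KwB$ on $[-2,2]$.*

**Step 1 (Construction).** Given a carousel, let $\bar\nu$ be a Lipschitz path equal to $\nu_*$ on $[-1,1]$ and to $\delta_o$ outside $(-2,2)$. Such a path is obtained by moving the particles along rectifiable curves. For $\delta<1/2$, let $\nu=\hat\nu$ on $[-1,1]$ and $\nu=\bar\nu$ elsewhere. The triangle inequality through $\nu_*$ gives
$$|\nu|_{W;\mathbb R}\le|\bar\nu|_{W;\mathbb R}+|\hat\nu|_{W;\mathbb R},$$
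and the first term on the right does not depend on $\delta$. Let $Z$ be a lift of $(1-w)\delta_o+w\nu$ with finite energy.

**Step 2 (The case $\alpha p=1$).** Use the carousel of Lemma 4.1(1), with $m=1$. By (4.1), $B$ stays bounded as $\delta\to0$. On $[-1,1]$, the path $g^2$ is an isolated atom of mass $w/2$. It rests at $c^2_0$ on $[-1,0]$ and at $c^1_0$ on $[\delta,1]$. By Lemma 4.2, the energy of $Z$ is at least
$$\frac w2D^p\int_{-1}^0\int_\delta^1\frac{dt\,ds}{(t-s)^2}\ge\frac w2D^p\log\frac1{2\delta}.$$
The claim follows by taking $\delta$ small.

**Step 3 (The case $\alpha p>1$).** Use a carousel from Lemma 4.1(2), with $m=N$. By (4.1),
$$B\le C\,D^pN^{-p(1-\alpha)}\delta^{1-\alpha p}+B_0,$$
where $C$ is independent of $N$ and $\delta$, and $B_0$ is independent of $\delta$.

Each $g^i$ visits all the points $c^j_0$. So its range has diameter at least $D$, and at some time it is at distance at least $D/2$ from $o$. Follow it from that time, forwards or backwards, until it has first moved by $D/4$. This gives an interval $J_i\subset[0,\delta]$ on which $g^i$ stays at distance at least $D/4$ from $o$. By (2.1), $|g^i|_{W;J_i}^p\ge cD^p\delta^{1-\alpha p}$.

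By Lemma 4.2, $Z$ follows $g^i$ on $J_i$ with probability $w/N$. If this happens for two indices, their intervals do not overlap, because the particles never meet. The energies on these intervals therefore add up, and $Z$ has energy at least $cwD^p\delta^{1-\alpha p}$. The claim follows by taking first $N$ large and then $\delta$ small.

**Step 4 (Concatenation).** For $k\ge1$, take $\nu^k$ and $B_k$ from the claim with $K=4^{kp}$. Mapping $[-2,2]$ affinely onto $I_k=[2^{-k},2^{-k+1}]$ multiplies energies by a factor $\lambda_k\ge1$. Let $\mu^k$ be the rescaled path $(1-w_k)\delta_o+w_k\nu^k$, where $w_k=2^{-kp}/(\lambda_kB_k)$.

By convexity of $W_p^p$, we have $|\mu^k|_{W;\mathbb R}\le2^{-k}$. Define $\mu=\mu^k$ on $I_k$ and $\mu_0=\delta_o$. The triangle inequality through $\delta_o$ gives $|\mu|_W\le\sum_k2^{-k}=1$. But every lift of $\mu$ has energy at least $2^{kp}$ on $I_k$, for every $k$. Hence $\mathcal E(\mu)=\infty$. ∎

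### 4.3. Sharpness of the constant

**Proof of the lower bound in Theorem 1.2.** Since $\mathsf C\ge1$, it suffices to treat $p>1$ and $\varepsilon:=1-\alpha p\le1/2$. Run the carousel of Lemma 4.1(1) once during $[0,1]$. Consider $\hat\nu$ on $J=[-R,R+1]$, where $R=\lceil e^{1/\varepsilon}\rceil$. By (4.1), $|\hat\nu|_{W;J}^p$ is bounded independently of $\varepsilon$. By scale invariance, it suffices to show that almost every path $\gamma$ of a lift has $|\gamma|_{W;J}^p\ge c/\varepsilon$.

Up to a null set, $\gamma=g^1$ on a set $A$ and $\gamma=g^2$ on $J\setminus A$. Let $r=\min_td(g^1_t,g^2_t)>0$, and fix $k_0\ge0$ with $L2^{-k_0}\le r/2$. If some unit interval $V\subset J$ has $|A\cap V|\in[\frac13,\frac23]$, then Lemma 2.2 gives
$$|\gamma|_{W;J}^p\ge\frac29\Big(\frac r2\Big)^p\sum_{k\ge k_0}2^{-k\varepsilon}\ge\frac c\varepsilon.$$

Otherwise, by continuity in the position of $V$, one fixed particle is followed on at least two thirds of every unit interval. That particle rests at one point before time $0$ and at another point after time $1$. Pairing the intervals $[-k-1,-k]$ and $[l+1,l+2]$, we get
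$$|\gamma|_{W;J}^p\ge\frac49r^p\sum_{0\le k,l<R}(k+l+3)^{-2}\ge c\log R\ge\frac c\varepsilon.\qquad∎$$

### 4.4. Two examples in the plane

We identify $\mathbb R^2$ with $\mathbb C$. The two examples prove parts 2 and 3 of Theorem 1.5.

**Example 4.3 (A Hölder path without continuous lifts).** Let $\rho_k$ be the uniform measure on the $2^{k^2}$-th roots of unity, and let $\mu_0$ be uniform on the unit circle.

On the first half of $I_k=[2^{-k},2^{-k+1}]$, pass from $\rho_{k+1}$ to $\rho_k$ by moving every atom at constant speed to the last atom of $\rho_k$ at or before it. On the second half, rotate $\rho_k$ through the angle $\pi$ at constant speed. For $s,t\in I_k$,
$$W_p(\mu_s,\mu_t)\le C\min\{2^k|t-s|,2^{-k^2}\}\le C\,2^{k\beta-k^2(1-\beta)}|t-s|^\beta.$$
These constants are summable for every $\beta\in(0,1)$, and $\mu_t\to\mu_0$ as $t\to0$. So $\mu$ is $\beta$-Hölder.

A continuous path of a lift must follow one rotating atom on the second half of each $I_k$. It then has oscillation $2$ on every $I_k$, which contradicts continuity at $0$.

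**Example 4.4 (Failure at $q=1/\alpha$).** Let $\alpha p>1$ and $q=1/\alpha$.

**Construction.** For $j\ge1$, put $N_j=2^{j+1}$. Let $K_j$ be a multiple of $N_j$, and set $\sigma_j=(jK_j)^{-\alpha}$ and $R_j=N_j\sigma_j$. Choose the $K_j$ growing so fast that $K_{j+1}\ge2K_j$ and
$$\sum_{l>j}R_l\le\frac{\sigma_j}{100},\qquad jK_{j-1}=o(K_j/N_j),\qquad\sum_{l<j}\sigma_lK_l=o(\sigma_jK_j). \tag{4.2}$$
For $u\in\mathbb Z/N_j\mathbb Z$, let
$$z_j(t,u)=R_j\exp\big(2\pi\mathrm i(K_jt+u)/N_j\big).$$
Let $\mu_t$ be the law of $\sum_jz_j(t,U_j)$, with independent uniform $U_j$.

**Claim 1 ($\mu\in W^{\alpha,p}$).** Each $z_j$ is $2\pi\sigma_jK_j$-Lipschitz in $t$, and the law of $z_j(t,U_j)$ has period $1/K_j$. With $\psi(x)=\min\{x^{-\alpha},x^{1-\alpha}\}$, this gives
$$h^{-\alpha}W_p(\mu_t,\mu_{t+h})\le2\pi\sum_jj^{-\alpha}\psi(K_jh).$$
The sum $\sum_j\psi(K_jh)$ is bounded in $h$, and $\int_0^\infty\psi(x)\,dx/x<\infty$. Hölder's inequality now gives $|\mu|_W^p\le C\sum_jj^{-\alpha p}<\infty$.

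**Claim 2 (Càdlàg lifts have infinite $q$-variation).** Distinct values of $z_j(t,\cdot)$ are at least $4\sigma_j$ apart. If two sequences $u,v$ first differ at index $j$, then (4.2) gives
$$\Big|\sum_lz_l(t,u_l)-\sum_lz_l(t,v_l)\Big|\ge\tfrac12|z_j(t,u_j)-z_j(t,v_j)|\ge2\sigma_j. \tag{4.3}$$
So $(t,u)\mapsto(t,\sum_jz_j(t,u_j))$ is a homeomorphism onto a compact set.

Almost every path $\gamma$ of a càdlàg lift has its graph in this set, once $\gamma_1$ is replaced by its left limit. This replacement does not increase the variation. Thus $\gamma_t=\sum_jz_j(t,u_j(t))$, where each $u_j$ is a càdlàg step function.

Suppose that $V:=|\gamma|_{q\text{-var}}^q<\infty$. Say that a jump has *order* $j$ if $j$ is the first index for which $u_j$ jumps. Let $s_j$ be the total size of the jumps of the $j$-th summand at the jumps of order $j$. By (4.3),
$$2V\ge\sum_j\sigma_j^{q-1}s_j=\sum_j\frac1j\cdot\frac{s_j}{\sigma_jK_j}.$$
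Hence $s_j=o(\sigma_jK_j)$ along a subsequence. Again by (4.3), the number of jumps of order less than $j$ is at most $V\sigma_{j-1}^{-q}=o(K_j/N_j)$.

Divide $I$ into $2K_j/N_j$ equal intervals. For large $j$ in the subsequence, at least half of them contain no jump of order less than $j$, and contribute at most $R_j/2$ to $s_j$.

On such an interval, the $j$-th summand makes a half turn apart from its jumps, so its increment is at least $3R_j/2$. By (4.2), the other summands together move by $o(R_j)$. The increment of $\gamma$ is therefore at least $R_j$, and
$$V\ge\frac{K_j}{N_j}R_j^q=\frac{N_j^{q-1}}j\longrightarrow\infty.$$
This contradiction proves the claim. ∎
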